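\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]

\numberwithin{equation}{section}

\def \g{\mathfrak{g}}
\def \h{\mathfrak{h}}
\def \p{\mathfrak{p}}
\def \so{\mathfrak{so}}
\def \K{\mathcal{K}}
\def \C{\mathbb{C}}
\def \R{\mathbb{R}}
\def \cyc{\mathfrak{S}}
\def \la{\langle}
\def \ra{\rangle}

\begin{document}
\title[Non-transitive holonomy and skew-symmetric torsion]{Non-transitive holonomy and rigidity of connections with skew-symmetric torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a Berger-type theorem for metric connections with arbitrary skew-symmetric torsion. If the holonomy is irreducible and not transitive on the unit sphere, the geometry is real analytic and is determined by finitely many derivatives of torsion and curvature at one point. Its germs are parametrised by a real algebraic set modulo the group. For adjoint representations one component of the torsion has to be normalised first. Conversely, every transitive group is the holonomy group of non-analytic examples depending on an arbitrary function. On complete manifolds with irreducible non-transitive holonomy we show that the failure of the metric to be locally symmetric is controlled by the uniform norm of the torsion. Further applications concern reducible holonomy and the nearly integrable geometries in dimensions $5,8,14$ and $26$.
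\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(M^n,g)$ be a connected Riemannian manifold. When the restricted holonomy group of its Levi-Civita connection $\nabla$ is irreducible, the theorem of Berger and Simons \cite{Be,Si,Ol} leaves two possibilities. Either the group is transitive on the unit sphere, or $g$ is locally symmetric, hence analytic and determined by its curvature at one point. Nothing of this kind is true for connections with unrestricted torsion \cite{HO}. Between these extremes lie the connections
$$ D_X=\nabla_X+\tfrac12 T_X, \qquad T \in \Lambda^3M, $$
which are the metric connections having the same geodesics as $g$. Finding a Berger-type theorem for them is a long-standing problem, recorded as open for instance in \cite{CPR}.

The results available concern either the algebra generated by the torsion or torsion of a special kind. To the first group belongs the skew-torsion holonomy theorem of Nagy \cite{Na} and Olmos--Reggiani \cite{OR}, which continues \cite{AF} and was applied in \cite{Re}. In the second, Cleyton and Swann \cite{CS} classified the irreducible case under the hypothesis $DT=0$. For parallel torsion see also \cite{CMoS,MS,Ni}, and for closed torsion see \cite{St}. Non-transitivity does not force the torsion to be parallel, as the examples in \cite{ABF} for the irreducible subgroup $SO(3)\subset SO(5)$ show. So the conclusion of Berger's theorem cannot be kept literally.

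In this paper we show that the alternative between transitivity and rigidity nevertheless holds, with no hypothesis on $T$. Let $G\subseteq SO(n)$ be compact and connected, with Lie algebra $\g$. By a {\it $G$-geometry} we mean a connected manifold with a $G$-structure and a $G$-connection $D$ whose torsion $T$ is a $3$-form. Any metric connection with skew-symmetric torsion and restricted holonomy contained in $G$ gives one on the universal cover. Recall that connected irreducible subgroups of $SO(n)$ are compact.

We call $D$ {\it normalised} if $T$ is orthogonal to the skew-symmetric prolongation of $\g$. For $G \neq SO(n)$ irreducible this is automatic by \cite{Na}, unless $G$ is the adjoint group of a compact simple Lie algebra. In that case $D$ is obtained from a unique normalised connection by adding to the torsion a function multiple of the Cartan $3$-form. The curvature of $D$ is denoted by $R$.

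\begin{teo}\label{main}
Let $G\subset SO(n)$ be connected, irreducible and not transitive on the unit sphere. There is an integer $k\le n^5$ such that the following hold for normalised $G$-geometries:
\begin{itemize}
\item[(i)] the metric, the $G$-structure and the connection are real analytic;
\item[(ii)] the values at one point of $D^iT$ and $D^iR$, $0\le i\le k$, determine the geometry near that point, and determine it globally if it is complete and simply connected;
\item[(iii)] the values which occur form a real algebraic set $\mathcal X_G$, so that the isomorphism classes of germs are in bijection with $\mathcal X_G/G$.
\end{itemize}
\end{teo}

Since normalising changes neither the metric nor the $G$-structure, these two are rigid in all cases. We also prove Theorem \ref{main} for a large class of reducible groups, see Theorem \ref{redu}. For irreducible groups the hypothesis is sharp.

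\begin{teo}\label{conv}
Let $G\subseteq SO(n)$, $n\ge 2$, be compact, connected and transitive on the unit sphere. Then $G$ is the holonomy group of a metric connection with skew-symmetric torsion on a ball, whose metric is not real analytic. The example is given by a function of $n$ variables, and every sufficiently small compactly supported perturbation of this function preserves the holonomy. Unless $G=Sp(m)U(1)$, $m\ge2$, the ball can be replaced by the torus $T^n$.
\end{teo}

Hence an irreducible group gives rise to rigid metrics if and only if it is missing from the list
\begin{equation}\label{list}
SO(n),\ U(m),\ SU(m),\ Sp(m),\ Sp(m)U(1),\ Sp(m)Sp(1),\ G_2,\ Spin(7),\ Spin(9)
\end{equation}
of groups transitive on spheres. Theorem \ref{conv} is included to establish this sharpness. Its proof assembles known types of constructions, which are credited in Section \ref{trans}.

On complete manifolds Berger's own conclusion returns in quantitative form. Let $R^g$ be the Riemann curvature tensor.

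\begin{teo}\label{est}
Let $G\subset SO(n)$ be connected, irreducible and not transitive on the unit sphere. There is a constant $C=C(G)$ such that every complete $G$-geometry with $\tau=\sup|T|<\infty$ has the following properties:
\begin{itemize}
\item[(i)] if $G$ is not the isotropy representation of a symmetric space, then $|R^g|\le C\tau^2$ and $|\nabla R^g|\le C\tau^3$;
\item[(ii)] for any such $G$, if $\kappa=\sup|R^g|<\infty$, then $|\nabla R^g|\le C\,\tau(\tau^2+\kappa)$.
\end{itemize}
\end{teo}

No bound on the derivatives of $T$ is assumed. For $\tau=0$ the statement reduces to that of Berger and Simons, whose algebraic form is used in the proof.

The method also applies when no connection with skew-symmetric torsion is given. Bobie\'nski and Nurowski \cite{BN,Nu} introduced the {\it nearly integrable} geometries with groups $SO(3)$, $PSU(3)$, $Sp(3)/\mathbb Z_2$ and $F_4$ in dimensions $5,8,14$ and $26$. They are defined by requiring a cubic of fixed algebraic type to be a Killing tensor, see also \cite{Gu,FN}. The next result shows that they depend locally on finitely many constants only.

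\begin{teo}\label{kill}
Let $p$ be a homogeneous polynomial on $\R^n$, $n \ge 2$, which is not constant on the unit sphere. Assume that the identity component $G$ of its stabiliser in $O(n)$ is irreducible. Then the $G$-structures for which the tensor field defined by $p$ is a Killing tensor satisfy (i)--(iii) of Theorem \ref{main}, with $D$ the minimal $G$-connection and $T$ its torsion.
\end{teo}

We do not determine the sets $\mathcal X_G$, and the bound on $k$ is not claimed to be optimal. Conclusions of the type in Theorem \ref{main} were obtained for certain exotic holonomies of torsion-free connections in \cite{CMS}, by different means.

The paper is organised as follows. Section \ref{prel} fixes the notation and recalls the results from \cite{Na,CS} that we need. Section \ref{char} contains the main new step. The skew-symmetric prolongation consists of the linear maps $A:\R^n\to\g$ with $A_XX=0$. The symbol of our problem at a complex covector $\xi$ involves instead the maps with $A_XX\in\C\xi$ on the hyperplane $\xi^\perp$. We reduce the second equation to the first by testing it against gradients of invariant polynomials. These gradients are normal to the orbits, and normal spaces to holonomy orbits also play the central role in \cite{Ol,OR}. In Section \ref{prol} we apply the classical criterion for finite type (see \cite{Sp}), in a self-contained form, and prove Theorems \ref{main} and \ref{kill}. Theorems \ref{est} and \ref{conv} are proved in Sections \ref{compl} and \ref{trans}.

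\section{Metric connections and $G$-structures}\label{prel}
\subsection{Torsion and curvature}
Let $V$ be a Euclidean space of dimension $n\ge2$, identified with its dual. We identify $\Lambda^2V$ and $\so(V)$ by
$$(a\wedge b)X=\la a,X\ra b-\la b,X\ra a.$$
A subscript $\C$ denotes complexification. The scalar product is always extended complex bilinearly, and $\xi^\perp\subset V_\C$ refers to this extension. The map
$$\delta:V\otimes\so(V)\to\Lambda^2V\otimes V,\qquad (\delta A)(X,Y)=A_XY-A_YX$$
is an isomorphism, and the metric connection $\nabla+\eta$ has torsion $\delta\eta$. A $3$-form $T$ is viewed in both spaces through $T(X,Y,Z)=\la T_XY,Z\ra=\la T(X,Y),Z\ra$, so that $\delta T=2T$. An element $A$ of $V\otimes\so(V)$ is a $3$-form if and only if $A_XX=0$ for all $X$.

Let $G\subseteq SO(V)$ be compact and connected, let $P\to M$ be a $G$-structure and $D$ a $G$-connection. We write $\Theta$ for its torsion, or $T$ when it is a $3$-form, and $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$ for its curvature. Tensor fields are regarded as equivariant functions on $P$. With $\cyc$ the cyclic sum over $X,Y,Z$, the Bianchi and Ricci identities read \cite[Ch.~III]{KN}
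\begin{align}
\cyc\,\bigl((D_X\Theta)(Y,Z)-R(X,Y)Z\bigr)&=-\cyc\,\Theta(\Theta(X,Y),Z),\label{b1}\\
\cyc\,(D_XR)(Y,Z)&=-\cyc\,R(\Theta(X,Y),Z),\label{b2}\\
D^2_{X,Y}-D^2_{Y,X}&=R(X,Y)-D_{\Theta(X,Y)}.\label{ric}
\end{align}
If $D=\nabla+\frac12T$, then $R^g-R$ is the sum of a term linear in $DT$ and a term quadratic in $T$, both with constant coefficients.

\subsection{Skew-symmetric prolongations}
For a subalgebra $\g\subseteq\so(V)$ put
$$\p(\g)=\{T\in\Lambda^3V: T_X\in\g \ \mbox{for all}\ X\in V\}.$$

\begin{teo}\label{nagy}\cite[Theorems 1.1 and 3.2]{Na}
\begin{itemize}
\item[(i)] If $\g\neq\so(V)$ is irreducible then $\p(\g)=0$, unless $(\g,V)$ is the adjoint representation of a compact simple Lie algebra. In that case $\p(\g)$ is spanned by the Cartan $3$-form.
\item[(ii)] For arbitrary $\g$ there are splittings $V=V_0\oplus\ldots\oplus V_r$, orthogonal, and $\g=\g_0\oplus\ldots\oplus\g_r$ with $\g_i\subseteq\so(V_i)$, such that $\p(\g_0)=0$ and each $(\g_i,V_i)$, $i\ge1$, is either $(\so(V_i),V_i)$ with $\dim V_i\ge3$ or the adjoint representation of a compact simple Lie algebra.
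\end{itemize}
\end{teo}

In (ii) we have $\p(\g)=\bigoplus\p(\g_i)$, because a $3$-form all of whose contractions preserve the $V_i$ has no mixed components.

Let $E_G$ be the orthogonal complement of $\p(\g)$ in $\Lambda^3V$. A $G$-geometry is normalised when $T$ takes values in $E_G$. If $T=T^0+T^1$ along $\Lambda^3V=E_G\oplus\p(\g)$, then $D-\frac12T^1$ is the unique normalised connection on the same $G$-structure. Its torsion $T^0$ satisfies $|T^0|\le|T|$.

\subsection{Algebraic curvature tensors}
Let $\K(\g)$ be the space of $R$ in $\Lambda^2V\otimes\g$ with $\cyc R(X,Y)Z=0$. The following form of the Berger--Simons theorem will be used only in Section \ref{compl}.

\begin{teo}\label{simons}\cite{Si,CS}
Let $G$ be irreducible and not transitive on the unit sphere. Then $\K(\g)=0$, unless $G$ is the isotropy representation of a symmetric space. In that case $\K(\g)$ is spanned by one tensor, whose Ricci contraction is a non-zero multiple of the metric.
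\end{teo}

\section{Invariant polynomials and complex characteristics}\label{char}
For $\xi$ in $V_\C$ and $H$ in $End(V_\C)$ we write $(\xi\wedge H)(X,Y)=\la\xi,X\ra HY-\la\xi,Y\ra HX$.

\begin{defi}\label{nonch}
Let $E\subseteq\Lambda^2V\otimes V$ be a $G$-submodule. The pair $(G,E)$ is non-characteristic if for every $\xi\ne0$ in $V_\C$ the equation
\begin{equation}\label{symb}
\Theta=\delta A+\xi\wedge H,\qquad \Theta\in E_\C,\quad A\in V_\C\otimes\g_\C,\quad H\in End(V_\C)
\end{equation}
implies that $\Theta=0$ and $A_X=0$ for all $X$ in $\xi^\perp$.
\end{defi}

Our aim is to verify this property for $E=E_G$. Polynomials on $V$ are real, and are extended to $V_\C$. The gradient of $p$ at $x$ is written $p'(x)$, so that $\partial_\xi p(x)=\la\xi,p'(x)\ra$.

\subsection{Irreducible representations}
Non-transitivity enters through the following fact.

\begin{lema}\label{key}
Let $G$ act irreducibly on $V$, and let $p$ be a homogeneous invariant polynomial which is not constant on the unit sphere. Then for every $\xi\neq0$ in $V_\C$ the polynomial $\partial_\xi p$ does not vanish identically on $\xi^\perp$.
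\end{lema}
\begin{proof}
Let $Z\subseteq\mathbb P(V_\C)$ be the set of lines $[\xi]$ for which $\partial_\xi p$ vanishes on $\xi^\perp$, and suppose $Z\neq\emptyset$. The hyperplane $\xi^\perp$ consists of the vectors $\la\xi,a\ra b-\la\xi,b\ra a$ with $a,b$ in $V_\C$, so $Z$ is Zariski closed. It is also invariant under the complexification $G_\C$, which is connected and reductive. By Borel's fixed point theorem, $Z$ contains a line $[\xi]$ fixed by a Borel subgroup of $G_\C$. Write
$$\partial_\xi p=\la\xi,\cdot\ra\, r$$
with $r$ a complex polynomial. Under the Borel subgroup $\partial_\xi p$ and $\la\xi,\cdot\ra$ transform by the same character. Thus $r$ is invariant under the Borel subgroup, and therefore under $G_\C$. It follows that
$$U=\{\zeta\in V_\C:\partial_\zeta p=\la\zeta,\cdot\ra\, r\}$$
is a non-zero submodule of $V_\C$.

If $U=V_\C$ then $p'(x)=r(x)x$. So $p$ is constant on the unit sphere, a contradiction.

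Otherwise the irreducibility of $V$ gives $V_\C=U\oplus\overline U$. Then $U=\{y-iJy: y\in V\}$ for a $G$-invariant complex structure $J$, which is orthogonal because $J^tJ$ is scalar. For $x,y$ in $V$ we get
$$\partial_yp(x)-i\,\partial_{Jy}p(x)=\bigl(\la y,x\ra-i\la Jy,x\ra\bigr)r(x).$$
Hence $\partial_yp(x)=0$ whenever $y$ is orthogonal to $x$ and $Jx$. In other words, $p$ is constant along the standard contact distribution of the unit sphere. If $n\ge4$ this distribution is bracket generating, so $p$ is constant on the sphere. If $n=2$ then $G=SO(2)$ and the same is true. In both cases we have a contradiction.
\end{proof}

Let now $G$ be arbitrary and let $\mathcal P$ be a set of $G$-invariant polynomials. We define
\begin{align*}
\h&=\{\beta\in\so(V):\la\beta x,p'(x)\ra=0\ \mbox{for all}\ x\in V,\ p\in\mathcal P\},\\
\mathcal N&=\{\Theta\in\Lambda^2V\otimes V:\la\Theta(x,p'(x)),x\ra=0\ \mbox{for all}\ x\in V,\ p\in\mathcal P\}.
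\end{align*}
Then $\h$ is the Lie algebra of the stabiliser of $\mathcal P$, and contains $\g$. For any $A$ in $V\otimes\so(V)$,
\begin{equation}\label{test}
\la\delta A(x,p'(x)),x\ra=-\la A_xx,p'(x)\ra .
\end{equation}
Therefore $\mathcal N$ contains both $\Lambda^3V$ and $\delta(V\otimes\g)$.

\begin{lema}\label{reduce}
Let $\xi\ne0$, and suppose that $\partial_\xi p$ does not vanish identically on $\xi^\perp$ for some $p$ in $\mathcal P$. If $\Theta=\delta A+\xi\wedge H$ with $\Theta$ in $\mathcal N_\C$ and $A$ in $V_\C\otimes\g_\C$, then
$$\Theta=\delta(A+\xi\otimes\beta)\quad\mbox{for some}\ \beta\in\h_\C.$$
\end{lema}
\begin{proof}
The tensor $\xi\wedge H$ belongs to $\mathcal N_\C$, that is
\begin{equation}\label{Heq}
\la\xi,x\ra\la Hp'(x),x\ra=\partial_\xi p(x)\,\la Hx,x\ra
\end{equation}
for all $x$ in $V_\C$ and $p$ in $\mathcal P$. Restrict to $\xi^\perp$ and take $p$ as in the hypothesis. Since polynomials on $\xi^\perp$ form an integral domain, $\la Hx,x\ra$ vanishes there. So $\la Hx,x\ra=\la\xi,x\ra\la w,x\ra$ for some $w$ in $V_\C$.

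The endomorphism $\beta=H-\la\xi,\cdot\ra w$ is skew-symmetric, and $\xi\wedge H=\xi\wedge\beta=\delta(\xi\otimes\beta)$. In particular \eqref{Heq} holds with $\beta$ in place of $H$. Its right-hand side is now zero, so $\la\beta p'(x),x\ra=0$ for all $x$ and all $p$ in $\mathcal P$. Thus $\beta$ lies in $\h_\C$.
\end{proof}

\subsection{Reducible representations}
It costs little to treat reducible groups at the same time.

\begin{defi}
A transitive summand of $G$ is an invariant subspace $U\subseteq V$ with $\dim U\ge2$ such that $G$ is transitive on the unit sphere of $U$ and $Hom_G(U,U^\perp)=0$.
\end{defi}

An irreducible group has a transitive summand exactly when it is transitive on the unit sphere. We shall use that the invariant polynomials of a compact group separate its orbits.

\begin{lema}\label{keyred}
If $G$ has no transitive summand, then for every $\xi\neq0$ in $V_\C$ there is an invariant polynomial $p$ such that $\partial_\xi p$ does not vanish identically on $\xi^\perp$.
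\end{lema}
\begin{proof}
Suppose that this fails for $\xi$. If $S$ is symmetric and commutes with $G$, taking $p(x)=\la Sx,x\ra$ gives $S\xi\in\C\xi$. Applied to the projections of an orthogonal decomposition into irreducibles, this shows that $\xi\in U_\C$ for an irreducible summand $U$. A non-zero $\varphi$ in $Hom_G(U,U^\perp)$ would be injective, and $S=\varphi+\varphi^t$ would not preserve $\C\xi$. So $Hom_G(U,U^\perp)=0$.

If $\dim U=1$, the coordinate on $U$ is an invariant polynomial whose derivative along $\xi$ is a non-zero constant, a contradiction. If $\dim U\ge2$, then $G$ is not transitive on the unit sphere of $U$. Some homogeneous invariant polynomial on $U$ is then non-constant on that sphere. By Lemma \ref{key} its pull-back to $V$ gives a contradiction.
\end{proof}

\begin{teo}\label{symbol}
If $G$ has no transitive summand, then $(G,E_G)$ is non-characteristic.
\end{teo}
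\begin{proof}
Let $\mathcal P$ be the set of all invariant polynomials, and let $(T,A,H)$ solve \eqref{symb} with $T$ in $(E_G)_\C$. By Lemmas \ref{keyred} and \ref{reduce}, together with $\delta T=2T$ and the injectivity of $\delta$,
\begin{equation}\label{TA}
\tfrac12T_X=A_X+\la\xi,X\ra\beta\quad\mbox{for all}\ X\in V_\C,
\end{equation}
where $\beta\in\h_\C$. Hence $T\in\p(\h)_\C$, and $T_X\in\g_\C$ for all $X$ in $\xi^\perp$.

Split $\h=\bigoplus\h_i$ and $V=\bigoplus V_i$ as in Theorem \ref{nagy}, (ii). The $V_i$ are $G$-invariant because $\g\subseteq\h$. Suppose that $\h_i=\so(V_i)$ for some $i\ge1$. Then $SO(V_i)$ fixes every invariant polynomial, so it preserves every $G$-orbit. Thus $G$ is transitive on the unit sphere of $V_i$. The group $SO(V_i)$ also fixes the quadratic invariant attached to any $\varphi$ in $Hom_G(V_i,V_i^\perp)$, which forces $\varphi=0$. So $V_i$ is a transitive summand, contrary to our assumption.

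Consequently all factors with $i\ge1$ are adjoint, and $T=\sum_{i\ge1}c_it_i$ with $t_i$ the Cartan form of $\h_i$. Suppose $c_i\neq0$. As $X$ runs over $(V_i)_\C\cap\xi^\perp$, the elements $T_X$ fill a subspace of codimension at most one in $(\h_i)_\C$. So the subalgebra $\g\cap\h_i$ has codimension at most one in $\h_i$. In a compact Lie algebra the orthogonal complement of a subalgebra of codimension one is central. Since $\h_i$ is simple we get $\h_i\subseteq\g$, that is $t_i\in\p(\g)$.

Thus $T$ lies in $\p(\g)_\C\cap(E_G)_\C=0$, and \eqref{TA} gives $A_X=0$ on $\xi^\perp$.
\end{proof}

\section{Prolongation of the Bianchi identities}\label{prol}
Throughout this section $(G,E)$ is non-characteristic. A {\it geometry of type $(G,E)$} is a connected manifold with a $G$-structure $P$ and a $G$-connection whose torsion takes values in $E$. The pair $z=(\Theta,R)$ is a function on $P$ with values in
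$$F=E\oplus(\Lambda^2V\otimes\g).$$
If $F=0$ every such geometry is flat and torsion free, so we assume $F\neq0$. An expression is called {\it universal} if it depends only on $(G,E)$.

\begin{pro}\label{finite}
There are an integer $1\le k\le n^5$ and a universal polynomial map $\Psi$ such that every geometry of type $(G,E)$ satisfies
$$D^{k+1}z=\Psi(z,Dz,\ldots,D^kz).$$
\end{pro}
\begin{proof}
We first study the linear parts of \eqref{b1} and \eqref{b2}. For $(t,r)$ in $F_\C$ put
$$L(\xi)(t,r)=\Bigl(\cyc\bigl(\la\xi,X\ra t(Y,Z)-r(X,Y)Z\bigr),\ \cyc\la\xi,X\ra r(Y,Z)\Bigr).$$
We claim that $L(\xi)$ is injective for all $\xi\neq0$ in $V_\C$. Let $(t,r)$ be in its kernel. The second component says that $\xi\wedge r=0$, so $r(X,Y)=\la\xi,X\ra A_Y-\la\xi,Y\ra A_X$ for some $A$ in $V_\C\otimes\g_\C$. Then
$$\cyc\, r(X,Y)Z=\cyc\la\xi,X\ra\,\delta A(Y,Z),$$
and the first component becomes $\xi\wedge(t-\delta A)=0$. Hence $t=\delta A+\xi\wedge H$ for some $H$. By Definition \ref{nonch}, $t=0$ and $A$ vanishes on $\xi^\perp$. So $r=0$, which proves the claim.

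Let $d=\dim F$, so that $d\le n^2(n^2-1)/4$. Replacing $(\xi,r)$ by $(s\xi,sr)$ multiplies the two components of $L(\xi)(t,r)$ by $s$ and $s^2$. The $d\times d$ minors of $L(\xi)$ are therefore homogeneous polynomials in $\xi$, of degree at most $d$. By the claim they have no common zero apart from $\xi=0$. The ideal they generate thus contains a regular sequence of $n$ forms of degree $d$, and hence all monomials of degree
$$k=n(d-1)+1\le n^5.$$
By Cramer's rule, for each minor $\Delta$ there is a polynomial matrix $Q$ with $Q(\xi)L(\xi)=\Delta(\xi)\,1_F$. So all derivatives of order $k$ of a polynomial solution $u:V\to F$ of $L(\partial)u=0$ vanish. It follows that for $m\ge k+1$ the operator $L(\partial)$ is injective on pairs $(t,r)$ of homogeneous polynomials of degrees $m$ and $m-1$.

We now turn to the non-linear equations. Give $D^i\Theta$ the weight $i+1$ and $D^iR$ the weight $i+2$. By \eqref{ric} and its derivatives, interchanging two differentiation slots in one of these tensors changes it by a universal polynomial in tensors of lower weight. Fix $m\ge k+1$ and a point of $P$, and put
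$$t(x)=\frac1{m!}D^m_{x,\ldots,x}\Theta,\qquad r(x)=\frac1{(m-1)!}D^{m-1}_{x,\ldots,x}R .$$
Then $D^m\Theta=\partial^mt$ and $D^{m-1}R=\partial^{m-1}r$, up to universal polynomials in the tensors of weight at most $m$. Differentiating \eqref{b1} $m-1$ times and \eqref{b2} $m-2$ times shows that the coefficients of $L(\partial)(t,r)$ are universal polynomials in the same tensors. By injectivity, so are the coefficients of $t$ and $r$, and hence so are $D^m\Theta$ and $D^{m-1}R$. Taking $m=k+1$ and then $m=k+2$ finishes the proof.
\end{proof}

Let $j=(z,Dz,\ldots,D^kz)$, a function on $P$ with values in $\mathcal J=\bigoplus_{i\le k}V^{\otimes i}\otimes F$. By Proposition \ref{finite} there are universal polynomial vector fields $W_x$ on $\mathcal J$, linear in $x\in V$, such that
\begin{equation}\label{ode}
\frac{dj}{dt}=W_x(j)
\end{equation}
along the integral curves of the standard horizontal vector field on $P$ defined by $x$.

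\begin{teo}\label{rigid}
Let $(G,E)$ be non-characteristic. Then:
\begin{itemize}
\item[(i)] every geometry of type $(G,E)$ is real analytic;
\item[(ii)] frames $u,\tilde u$ of two such geometries correspond under a local isomorphism if and only if $j(u)=\tilde j(\tilde u)$, and the isomorphism extends globally if both manifolds are complete and simply connected;
\item[(iii)] the set $\mathcal X\subseteq\mathcal J$ of all values of $j$, over all geometries of type $(G,E)$, is a $G$-invariant real algebraic set.
\end{itemize}
\end{teo}
\begin{proof}
Fix $u$ in $P$. For small $x$ in $V$ let $s(x)$ be the image of $u$ under the time one flow of the standard horizontal field defined by $x$. This is a section of $P$ over a normal coordinate chart of $D$. Let $\theta$ and $\omega$ be the solder and connection forms. For $y$ in $V$, let $a(t)$ and $b(t)$ be their values on $\frac{d}{d\varepsilon}\big|_{0}s(t(x+\varepsilon y))$. The structure equations give
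\begin{equation}\label{cartan}
\frac{da}{dt}=y+bx+\Theta(x,a),\qquad\frac{db}{dt}=R(x,a),\qquad a(0)=0,\quad b(0)=0.
\end{equation}
Here $\Theta$ and $R$ are components of $j(s(tx))$, which solves \eqref{ode} with initial value $j(u)$. Together \eqref{ode} and \eqref{cartan} form a universal polynomial system of ordinary differential equations. So $(s^*\theta)_x(y)=a(1)$ and $(s^*\omega)_x(y)=b(1)$ are analytic in $x$ near $0$, and depend only on $j(u)$.

This gives the local part of (ii), the converse implication being clear. It also gives (i), since the transition maps between normal charts are isometries of analytic metrics and hence analytic. A local isometry between complete, simply connected, analytic Riemannian manifolds extends to a global one \cite[Ch.~VI, \S6]{KN}. By analyticity the extension preserves the connections, and therefore the $G$-structures.

To prove (iii), solve \eqref{ode} and \eqref{cartan} with an arbitrary initial value $j_0$ in $\mathcal J$. We obtain analytic forms $\theta$ and $\omega$ near $0\in V$, with values in $V$ and $\g$, and $\theta$ is the identity at $0$. Their Taylor coefficients are polynomials in $j_0$, as one sees by solving the system recursively. These forms define a $G$-structure with a connection and a preferred frame at $0$. By the first part of the proof, $j_0$ lies in $\mathcal X$ if and only if the torsion of this connection takes values in $E$ near $0$ and its function $j$ equals $j_0$ at the preferred frame. Both conditions amount to the vanishing of a family of polynomials in $j_0$. By Hilbert's basis theorem finitely many of them suffice. Finally, $\mathcal X$ is invariant because $j$ is equivariant.
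\end{proof}

Combining Theorems \ref{symbol} and \ref{rigid} we obtain the following.

\begin{teo}\label{redu}
Statements (i)--(iii) of Theorem \ref{main} hold for every compact connected group $G\subseteq SO(n)$ without transitive summand.
\end{teo}

\noindent{\bf Proof of Theorem \ref{main}:}\\
This is the irreducible case of Theorem \ref{redu}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{kill}:}\\
Take $\mathcal P=\{p\}$, so that $\h=\g$. Let $D=\nabla+\eta$ be any $G$-connection. The tensor field defined by $p$ is $D$-parallel. Along a geodesic of $g$ with velocity $x$, the derivative of $p(x)$ is therefore $\la\eta_xx,p'(x)\ra$. By \eqref{test}, the tensor field is Killing if and only if the torsion of $D$ takes values in $\mathcal N$.

The minimal connection is the one for which $\eta$ takes values in $V\otimes\g^\perp$. The $G$-structures in question are thus the geometries of type $(G,E)$ with $E=\mathcal N\cap\delta(V\otimes\g^\perp)$. If $(\Theta,A,H)$ solves \eqref{symb}, Lemmas \ref{key} and \ref{reduce} give $\Theta=\delta(A+\xi\otimes\beta)$ with $\beta$ in $\g_\C$. Since $\delta$ is injective, $\Theta=0$ and $A=-\xi\otimes\beta$. So $(G,E)$ is non-characteristic and Theorem \ref{rigid} applies. \qed

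\section{Complete manifolds}\label{compl}
In this section $G$ is irreducible and not transitive on the unit sphere, so $n\ge3$. We take $E=E_G$ and write $C$ for constants depending only on $G$. By Proposition \ref{finite}, all covariant derivatives of $T$, $R$ and $R^g$ are universal polynomials in $j$. Define
$$\rho=\max_{0\le i\le k}\max\bigl(|D^iT|^{1/(i+1)},\,|D^iR|^{1/(i+2)}\bigr),$$
which we regard as a function on $\mathcal J$ as well as on $M$. Replacing $g$ by $\lambda^2g$ and keeping $D$ gives another normalised $G$-geometry. This operation divides each of $\rho$, $|T|$, $|R^g|^{1/2}$ and $|\nabla R^g|^{1/3}$ by $\lambda$.

\begin{lema}\label{rho}
Every complete normalised $G$-geometry satisfies $\rho\le C(\tau+\kappa^{1/2})$. If $\K(\g)=0$, it satisfies $\rho\le C\tau$.
\end{lema}
\begin{proof}
The set $\Sigma=\{j_0\in\mathcal X:\rho(j_0)=1\}$ is compact, because $\mathcal X$ is closed. So there is $r>0$ such that \eqref{ode} has a solution on $[0,1]$ for all initial values $j_0$ in $\Sigma$ and all $|x|\le r$. Let $\phi(j_0)$ be the maximum over $|x|\le r$ of $|T|+|R^g|^{1/2}$, evaluated on this solution at time one. The function $\phi$ is continuous. If $\phi(j_0)=0$, the germ corresponding to $j_0$ is flat and torsion free, whence $j_0=0$, which is impossible. Therefore $\phi\ge c>0$ on $\Sigma$.

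Consider a point of a complete geometry at which $\rho>0$, and rescale so that $\rho=1$ there. The geodesics of $D$ are those of $g$, so they exist for all time. Along their horizontal lifts $j$ solves \eqref{ode}. Hence $\tau+\kappa^{1/2}\ge c$, and scaling back gives the first claim.

If $\K(\g)=0$, a germ with $T=0$ is flat by \eqref{b1}. The same argument then works with $|T|$ in place of $|T|+|R^g|^{1/2}$.
\end{proof}

\begin{lema}\label{bern}
Every complete normalised $G$-geometry with $\rho\le1$ satisfies $|DT|+|D^2T|\le C\tau$.
\end{lema}
\begin{proof}
Write $\|\cdot\|$ for the supremum norm. All $\|D^iT\|$ are finite, since $j$ is bounded. In the ring of polynomials on $\mathcal J$, consider the ideals generated by the polynomials which express the components of $T,DT,\ldots,D^lT$. They form an ascending chain, which becomes stationary. For some universal $l\ge2$, each component of $D^{l+1}T$ is therefore a combination of components of $T,\ldots,D^lT$, with universal polynomials in $j$ as coefficients. Hence
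\begin{equation}\label{noeth}
\|D^{l+1}T\|\le C\sum_{i=0}^l\|D^iT\|.
\end{equation}
Taylor's formula in a parallel frame along complete geodesics gives $\|DS\|\le\varepsilon\|D^2S\|+C_\varepsilon\|S\|$ for any tensor field $S$ and any $\varepsilon>0$, with $C_\varepsilon$ independent of the manifold. By the usual induction,
$$\|D^iT\|\le\varepsilon\|D^{l+1}T\|+C_\varepsilon\|T\|,\qquad 0\le i\le l.$$
Inserting this in \eqref{noeth} with $\varepsilon$ small yields $\|D^{l+1}T\|\le C\tau$. Then $\|D^iT\|\le C\tau$ for all $i\le l$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{est}:}\\
Normalising does not change $g$ and does not increase $\tau$, so we may assume that $D$ is normalised. Polynomials in $j$ are bounded on $\{\rho\le1\}$. By scaling, $|R^g|\le C\rho^2$ and $|\nabla R^g|\le C\rho^3$. So (i) follows from Theorem \ref{simons} and Lemma \ref{rho}.

To prove (ii), consider the linear map on $V\otimes\Lambda^2V\otimes\g$ given by
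$$Q\mapsto\bigl(\cyc\,Q_U(X,Y)Z,\ \cyc\,Q_X(Y,Z)\bigr).$$
An element of its kernel lies in $V\otimes\K(\g)$. By Theorem \ref{simons} it is either zero or of the form $\alpha\otimes R_0$, where $R_0$ is Einstein with non-zero scalar curvature. The contracted second Bianchi identity gives $\alpha=0$, as $n\ge3$. The map is thus injective. Applying it to $Q=DR$, and using \eqref{b2} and the derivative of \eqref{b1}, we find
$$|DR|\le C\bigl(|D^2T|+|T||DT|+|T||R|\bigr).$$

By Lemma \ref{rho}, $\rho_0=\sup\rho$ is finite. If $\rho_0=0$ the metric is flat. Otherwise rescale so that $\rho_0=1$. Then Lemma \ref{bern} gives $|DR|\le C\tau$. Since $\nabla=D-\frac12T$, the form of $R^g-R$ shows that
$$|\nabla R^g|\le C\bigl(|DR|+|D^2T|+|T||DT|+|T||R^g|\bigr)\le C\tau .$$
Scaling back we obtain $|\nabla R^g|\le C\tau\rho_0^2$, and Lemma \ref{rho} completes the proof. \qed

\section{The transitive groups}\label{trans}
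The compact connected groups transitive on a sphere are those in \eqref{list}, see \cite[Ch.~7]{Bes}. In view of the low dimensional coincidences we assume $m\ge2$ for $U(m)$, $Sp(m)U(1)$ and $Sp(m)Sp(1)$, and $m\ge3$ for $SU(m)$.

We use conformal changes, as in \cite{FI,Iv}, and three kinds of potentials: K\"ahler potentials, HKT potentials \cite{GP} and the octonionic Hessian of \cite{AG}. Connections with skew-symmetric torsion for $Spin(9)$ were studied in \cite{Fr}. The parallel complex structure used for $Sp(m)U(1)$ comes from a moment map, as in \cite{Hi}. All the necessary verifications are given below.

\subsection{Metrics given by one function}
We leave $Sp(m)U(1)$ aside until the end. For each of the other groups we define a group $\hat G\subset GL(V)$ with $\hat G\cap O(V)=G$. We also attach to a function $f$ on $V$ a metric $\la B\cdot,\cdot\ra$, and to a unit vector $\xi$ a symmetric endomorphism $\sigma_\xi$.

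For $G=SO(n)$, $G_2$, $Spin(7)$ and $Sp(m)Sp(1)$ we take
$$\hat G=\R_+G,\qquad B=e^f1_V,\qquad\sigma_\xi=1_V.$$
For the remaining groups we use the table
\begin{equation*}
\begin{tabular}{|c|c|c|c|}
\hline
$G$&$\hat G$&$d$&$\lambda$\\ \hline
$U(m)$&$GL(m,\C)$&$2$&$0$\\
$SU(m)$&$\R_+SL(m,\C)$&$2$&$1/(m-2)$\\
$Sp(m)$&$GL(m,\mathbb H)$&$4$&$0$\\
$Spin(9)$&$\R_+Spin(9,1)$&$8$&$-1/3$\\ \hline
\end{tabular}
\end{equation*}
Let $\mathfrak s$ be the space of symmetric elements in the Lie algebra of $\hat G$. It consists of the complex or quaternionic Hermitian endomorphisms in the first three cases. In the last case it is spanned by $1_V$ and nine anticommuting symmetric involutions $\gamma_1,\ldots,\gamma_9$ of $\R^{16}$, and the $\gamma_i\gamma_j$, $i<j$, span $\mathfrak{spin}(9)$. The positive definite elements of $\mathfrak s$ form the set $\exp\mathfrak s\subset\hat G$.

Let $\Pi$ be the orthogonal projection of the symmetric endomorphisms onto $\mathfrak s$. It commutes with $S\mapsto L^tSL$ for $L$ in $\hat G$, because these maps preserve $\mathfrak s$ and $\hat G$ is closed under transposition. For a unit vector $\xi$ we have $\Pi(\xi\otimes\xi)=\frac1d\pi_\xi$, where $\pi_\xi$ is the orthogonal projection onto the complex, quaternionic or octonionic line through $\xi$. We put
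$$S=1_V+\Pi(Hess\,f),\qquad B=(\det\nolimits_\R S)^{\lambda/d}S,\qquad\sigma_\xi=\pi_\xi+\lambda1_V,$$
where $f$ is such that $S$ is positive definite.

In all cases the frame $B^{-1/2}$ is orthonormal and defines the $G$-structure
$$P_x=\{L\in\hat G:L^tB(x)L=1_V\}.$$

\begin{lema}\label{adm}
For every unit vector $\xi$ there is $A$ in $V\otimes\g$ such that
\begin{equation}\label{admeq}
A_XX=(\xi\wedge\sigma_\xi X)X\quad\mbox{for all}\ X\in V,
\end{equation}
and such that the $A_X$ with $X\perp\xi$ generate $\g$ as an ideal.
\end{lema}
\begin{proof}
Write $\sigma=\sigma_\xi$ and $\pi=\pi_\xi$. For $X\perp\xi$ the right-hand side of \eqref{admeq} is $-\la\sigma X,X\ra\xi$, which is not identically zero. So the last claim is automatic when $\g$ is simple or one-dimensional.

(1) For $SO(n)$ take $A_X=\xi\wedge X$. If $n=4$ and $0\neq X\perp\xi$, this element has non-zero components in both simple ideals.

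(2) For $G_2$ and $Spin(7)$, the invariant $4$-form $\Phi$ acts on $\g^\perp\subset\Lambda^2V$ by a non-zero scalar. After scaling $\Phi$ suitably, $A_X=\xi\wedge X+\Phi(\xi,X,\cdot,\cdot)$ lies in $\g$, and it satisfies \eqref{admeq}.

(3) For $U(m)$ and $SU(m)$, with complex structure $J$, take
$$A_X=\xi\wedge\sigma X+J\xi\wedge J\sigma X-\la J\xi,X\ra J\sigma\in\mathfrak u(m).$$
The last two terms cancel when applied to $X$. Moreover
$$tr(JA_X)=-4\la\sigma J\xi,X\ra+(tr\,\sigma)\la J\xi,X\ra=2\bigl((m-2)\lambda-1\bigr)\la J\xi,X\ra .$$
So $A$ has values in $\mathfrak{su}(m)$ when $\lambda=1/(m-2)$. When $\lambda=0$ we have $A_{J\xi}=J\pi$, which generates $\mathfrak u(m)$ as an ideal.

(4) Let $J_0=1_V$ and let $J_1,J_2,J_3=J_1J_2$ be the quaternionic structure. The element $N_X=\sum_{\alpha=0}^3J_\alpha\xi\wedge J_\alpha\sigma X$ belongs to $\mathfrak{sp}(m)$, and
$$N_XX=(\xi\wedge\sigma X)X+\sum_{\alpha=1}^3\la J_\alpha\xi,X\ra J_\alpha\sigma X .$$
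For $Sp(m)Sp(1)$, where $\sigma=1_V$, take
\begin{equation}\label{qkt}
A_X=N_X-\sum_{\alpha=1}^3\la J_\alpha\xi,X\ra J_\alpha .
\end{equation}
Then $A_{J_1\xi}$ has a non-zero component in $\mathfrak{sp}(1)$, while $A_X$ is a non-zero element of $\mathfrak{sp}(m)$ for $0\ne X\perp\mathbb H\xi$.

For $Sp(m)$, where $\sigma=\pi$, replace the last factor $J_\alpha$ in \eqref{qkt} by the element $K_\alpha$ of $\mathfrak{sp}(m)$ which vanishes on $(\mathbb H\xi)^\perp$ and maps $q\xi$ to $qJ_\alpha\xi$. If $\pi X=q\xi$, then $\sum_{\alpha\ge1}\la J_\alpha\xi,X\ra J_\alpha$ is the imaginary part of $q$. It commutes with $q$, and \eqref{admeq} follows.

(5) For $Spin(9)$ we may assume by transitivity that $\gamma_9\xi=\xi$, so $\pi=\frac12(1+\gamma_9)$. Split $V=V_+\oplus V_-$ into the eigenspaces of $\gamma_9$ and write $X=x+y$ accordingly. The $\gamma_i\xi$, $i\le8$, form an orthonormal basis of $V_-$. Hence $y=u\xi$ with $u=\sum_{i\le8}\la\gamma_i\xi,y\ra\gamma_i$, and $u^2=|y|^2$. Put
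$$b_x=\frac12\sum_{i<j\le8}\la\gamma_i\gamma_j\xi,x\ra\gamma_i\gamma_j .$$
The restrictions of the $\gamma_i\gamma_j$, $i<j\le8$, form an orthogonal basis of $\so(V_+)$, each of square norm $8$ for the trace form. It follows that $b_x=2\,\xi\wedge x$ on $V_+$. For $x\perp\xi$ and $l\le8$, the Clifford relations give
$$[b_x,\gamma_l]\xi=\sum_{i\le8}\la\gamma_i\gamma_l\xi,x\ra\gamma_i\xi=-\sum_{i\le8}\la\gamma_i\xi,\gamma_lx\ra\gamma_i\xi=-\gamma_lx .$$
So $b_xy=[b_x,u]\xi+ub_x\xi=ux$ for $x\perp\xi$. Since $b_\xi=0$, we get $b_xy=ux-\la\xi,x\ra y$ for all $x$. Using also $u\gamma_9X=ux-|y|^2\xi$, we find
$$(b_x-u\gamma_9)X=\la\xi,x\ra(2x-y)-(2|x|^2-|y|^2)\xi=3(\xi\wedge\sigma X)X .$$
Thus $A_X=\frac13(b_x-u\gamma_9)$ has the required property.
\end{proof}

\begin{pro}\label{exist}
For every $f$ as above, $P$ admits a $G$-connection with skew-symmetric torsion.
\end{pro}
\begin{proof}
Let $\eta$ be the Levi-Civita connection form in the frame $B^{-1/2}$. We have to show that at each point $\eta$ lies in $(V\otimes\g)+\Lambda^3V$. The normalised connection then has connection form $\Lambda(\eta)$, where $\Lambda$ is the projection of this space onto $V\otimes\g$ along $E_G$.

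The condition does not depend on the chosen section of $P$, nor on constant rescalings of the metric. A linear change of variables in $\hat G$ takes $B$ to a constant multiple of a metric of the same form. For the groups in the table this is because $S=\Pi(Hess(\frac12|x|^2+f))$ and $\Pi$ is equivariant. So we may assume that $B=1_V$ at the given point, and $S=1_V$ there for the groups in the table. Then
$$\la\eta_XY,Z\ra=\tfrac12\bigl(\la(\partial_YB)X,Z\ra-\la(\partial_ZB)X,Y\ra\bigr).$$

At this point $\partial B$ is a linear combination of the tensors $\xi\otimes\sigma_\xi$. This is clear for $B=e^f1_V$. In the other cases it holds because $\partial^3f$ is a combination of cubes $\xi\otimes\xi\otimes\xi$, and such a cube contributes $\frac1d\,\xi\otimes(\pi_\xi+\lambda1_V)$. For $\partial B=\xi\otimes\sigma_\xi$ we get $\eta_X=\frac12\xi\wedge\sigma_\xi X$. By \eqref{admeq}, $\eta-\frac12A$ is then a $3$-form.
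\end{proof}

\subsection{The holonomy of the examples}
\mbox{}\\
{\bf Proof of Theorem \ref{conv}:}\\
Assume first that $G\neq Sp(m)U(1)$. Fix a unit vector $\xi$. Choose $f_0$ supported in the unit ball and equal near $0$ to $\varepsilon\la\xi,x\ra^2$ in the conformal case, and to $\varepsilon\la\xi,x\ra^4$ for the groups in the table, with $\varepsilon\ne0$ small. At the origin
$$B=1_V,\qquad\partial B=0,\qquad\partial^2B=2c\,\xi\otimes\xi\otimes\sigma_\xi,\quad c\neq0.$$
So $\eta$ vanishes there, and $\partial_Y\eta_X=c\la\xi,Y\ra\,\xi\wedge\sigma_\xi X$. By Theorem \ref{nagy}, (i), either $\p(\g)=0$ or $G=SO(n)$. In both cases $\Lambda$ maps the tensor $X\mapsto\xi\wedge\sigma_\xi X$ to the tensor $A$ constructed in Lemma \ref{adm}. The curvatures at the origin therefore satisfy
\begin{equation}\label{curv0}
R(\xi,X)=cA_X,\qquad R^g(\xi,X)=c\,\xi\wedge\sigma_\xi X\qquad\mbox{for}\ X\perp\xi,
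\end{equation}
and $R^g(X,Y)=0$ for $X,Y\perp\xi$.

Outside the support of $f_0$ the connection is the trivial one. Let $\h_0\subseteq\g$ be its holonomy algebra on the ball of radius $2$, computed in the standard frame at a point outside the unit ball. By \eqref{curv0} it contains a $G$-conjugate of $\{A_X:X\perp\xi\}$. By Lemma \ref{adm} there are $g_1,\ldots,g_N$ in $G$ with $\sum Ad(g_i)\h_0=\g$. Take
$$f(x)=\sum_{i=1}^Nf_0\bigl(g_i^{-1}(x-x_i)\bigr),$$
where the balls of radius $2$ around the $x_i$ are disjoint and lie in a large ball, or in a large flat torus. The complement of the corresponding unit balls is connected, and parallel transport in it is trivial. So the holonomy algebra contains every $Ad(g_i)\h_0$, and the holonomy group is $G$. The metric is flat on an open set but not everywhere, by \eqref{curv0}. Hence it is not analytic for any analytic structure.

Now let $G=Sp(m)U(1)$, $m\ge2$. Let $S$ be the metric just constructed for $Sp(m)$, on a ball $U$ centred at $0$. For a unit vector $v$ and small $\varepsilon>0$ put
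$$\mu(x)=J_1+\varepsilon\sum_{\alpha=1}^3\la v,J_\alpha x\ra J_\alpha,\qquad B=|\mu|\,S,$$
where $J_1,J_2,J_3$ are taken to be orthonormal in $\mathfrak{sp}(1)\cong\R^3$. After a change of variables in $GL(m,\mathbb H)$, at any given point $\partial B$ is a combination of tensors $\xi\otimes\pi_\xi$ and of the term $d\log|\mu|\otimes1_V$. The proof of Proposition \ref{exist} then gives an $Sp(m)Sp(1)$-connection $D$ with skew-symmetric torsion. By \eqref{qkt}, it acts on sections $q$ of $\mathfrak{sp}(1)$ by
$$D_Xq=\partial_Xq+a(X)\times q,\qquad a(X)=\sum_{\alpha=1}^3d\log|\mu|(J_\alpha X)\,J_\alpha .$$
With $\zeta=\varepsilon\la v,\cdot\ra$ we have $\partial_X\mu=\sum\zeta(J_\alpha X)J_\alpha$ and $d\log|\mu|(X)=\zeta(\mu X)/|\mu|^2$. At a given point rotate the basis $J_\alpha$ so that $\mu=|\mu|J_1$. Then
\begin{align*}
|\mu|\,a(X)&=-\zeta(X)J_1+\zeta(J_3X)J_2-\zeta(J_2X)J_3,\\
|\mu|\,\partial_X(\mu/|\mu|)&=\zeta(J_2X)J_2+\zeta(J_3X)J_3 .
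\end{align*}
It follows that $\mu/|\mu|$ is parallel, so the holonomy group is contained in $Sp(m)U(1)$.

On the plane $\{sv+tJ_1v\}$ we have $\mu=(1-\varepsilon t)J_1$ and $a=-\varepsilon(1-\varepsilon t)^{-1}ds\otimes J_1$. This form is not closed, so the holonomy algebra projects onto $\mathfrak u(1)$. As $\varepsilon\to0$, the connection converges smoothly on compact sets to the one with holonomy $Sp(m)$. By the Ambrose--Singer theorem, the holonomy algebra of the latter is spanned by finitely many parallel transports of curvature endomorphisms. Their $\mathfrak{sp}(m)$-components still span $\mathfrak{sp}(m)$ for small $\varepsilon$. A subalgebra of $\mathfrak{sp}(m)\oplus\mathfrak u(1)$ projecting onto both summands is the whole algebra, so the holonomy group is $G$.

This metric is conformally flat where $S=1_V$. It is not conformally flat at the points $x_i$, because by \eqref{curv0} this would require $\pi_\xi$ to be scalar on $\xi^\perp$. So it is not analytic.

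Finally, in all cases a small compactly supported perturbation of $f$ keeps the holonomy inside $G$. By the Ambrose--Singer argument just used, it does not lower the dimension of the holonomy algebra. \qed

\end{document}
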